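\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{\overline{\Phi}}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}

\title{The best second-order constants for the\\ Rademacher--Gaussian tail comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a weighted sum of independent random signs with unit variance, and let $Z\sim N(0,1)$. We show that $\P(S_n\ge x)\le(1+C/x^2)\P(Z\ge x)$ for all $x>0$, and we find the best constant, $C=7.3287\dots$. It is attained by five equal weights at $x=\sqrt5$. We also show that the supremum of $\P(S_n\ge x)/\P(Z\ge x)$ over all such sums is $1+3/x^2+O(1/x^4)$ as $x\to\infty$. Earlier bounds on this ratio were $3.178\dots$ and $1+O(1/x)$.
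\end{abstract}

\section{Introduction and summary}

Consider the normalized Rademacher sum
$$S_n:=a_1\vp_1+\dots+a_n\vp_n,\qquad a_1^2+\dots+a_n^2=1,$$
where the $a_i$ are real and the $\vp_i$ are independent and uniform on $\{-1,1\}$. Write $\vpi$ and $\ps$ for the standard normal density and tail function. Put
$$M(x):=\sup\P(S_n\ge x),$$
the supremum being over all $n$ and all such coefficients.

Following work of Eaton \cite{eaton}, Pinelis \cite{pin94} proved that $M\le c\,\ps$ with $c\approx4.46$. Bobkov, G\"otze and Houdr\'e \cite{bgh} found an inductive proof with a larger constant. By strengthening the induction hypothesis, Pinelis \cite{pin07} located the best constant in an interval $\approx[3.18,3.22]$. Bentkus and Dzindzalieta \cite{bd} then showed that it is the left endpoint, $c_*:=1/(4\ps(\sqrt2))=3.178\dots$.

No constant factor describes the far tail correctly. Confirming a conjecture of Efron \cite{efron}, Pinelis \cite{pin12} proved that, for $x>0$,
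\begin{equation}\label{eq:old}
M(x)\le\ps(x)+\frac{C\vpi(x)}{9+x^2}<\Big(1+\frac Cx\Big)\ps(x),\qquad C=14.10\dots.
\end{equation}
As for exact values, $M=\frac12$ on $(0,1]$ by symmetry. Keller and Klein \cite{kk}, settling Tomaszewski's conjecture, showed that
\begin{equation}\label{eq:kk}
M(x)\le\tfrac14\quad\text{for }x>1,
\end{equation}
with equality for $x\le\sqrt2$. In general, $M(x)$ cannot be computed from equal coefficients alone \cite{pin15}.

We show that the true order of $M(x)/\ps(x)-1$ is $1/x^2$, and we determine both the best uniform constant and the asymptotic constant.

\begin{theorem}[Main]\label{th:main}
{\rm(i)} For all $x>0$,
\begin{equation}\label{eq:main}
\P(S_n\ge x)\le h(x):=\Big(1+\frac{C_*}{x^2}\Big)\ps(x),\quad\text{where}\quad
C_*:=5\Big(\frac1{32\,\ps(\sqrt5)}-1\Big)=7.3287\dots.
\end{equation}
Equality holds when $n=5$, $a_1=\dots=a_5$ and $x=\sqrt5$, so $C_*$ cannot be decreased.

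{\rm(ii)} As $x\to\infty$,
\begin{equation}\label{eq:asymp}
\frac{M(x)}{\ps(x)}=1+\frac3{x^2}+O\Big(\frac1{x^4}\Big).
\end{equation}
\end{theorem}

The proof also gives further exact values of $M$ and the best constant in the last bound in \eqref{eq:old}. It does not use \cite{bd}, whose result is recovered by part (b) below.

\begin{corollary}\label{cor:exact}
{\rm(a)} $M(x)$ equals $\frac18$, $\frac1{16}$, $\frac1{32}$, $\frac1{64}$ when $x>0$ and $x^2$ lies in $[2.53,3]$, $[3.67,4]$, $[4.81,5]$, $[5.95,6]$, respectively.

{\rm(b)} For $m=2,3,4,5$, the maximum of $M/\ps$ over $[\sqrt m,\infty)$ is $2^{-m}/\ps(\sqrt m)$. For $m=2$ this is also the maximum over $\R$.

{\rm(c)} The least $C$ such that $M(x)\le(1+C/x)\ps(x)$ for all $x>0$ is $1/(8\ps(2))-2=3.494\dots$.
\end{corollary}

There is a standard application to Student's test. Suppose that the law of $(X_1,\dots,X_n)$ is invariant under sign changes of the coordinates, and let $V_n:=\sum X_i/(\sum X_i^2)^{1/2}$, with $0/0:=0$. Conditioning on the $|X_i|$, as in \cite{efron}, gives the following.

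\begin{corollary}
Both parts of Theorem~\ref{th:main} remain valid for the class of self-normalized sums $V_n$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}

Part (i) is a consequence of Theorem~\ref{th:refined} and Lemma~\ref{lem:h} below. Part (ii) is Lemma~\ref{lem:asymp}.

The outer scheme comes from earlier work. A large coefficient is removed by conditioning, as in \cite{bgh}. The induction is run on a refined bound, as in \cite{pin07}. Small coefficients are treated separately, as in \cite{bd,pin12}, and for them we use exponential tilting, as in \cite{pin12}.

Two further ingredients lead to the sharp constants. First, in place of the Berry--Esseen inequality we use the Graham--Vaaler majorant of a truncated exponential \cite{gv}, with bandwidth matched to a suitable mean of the coefficients. (Related Fourier smoothing, due to Prawitz, is applied to untilted Rademacher sums in \cite{kk}.) Second, sums close to the extremal ones are split off and estimated exactly. All other sums obey a smaller bound, which leaves room for the induction.

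The numerical input consists of finitely many values of elementary functions and of $\ps$, at points specified below. Throughout, $a_1\ge\dots\ge a_n>0$, and $a_i:=0$ for $i>n$.

\subsection{Statements of lemmas and the proof of Theorem~\ref{th:refined}}

For $x>0$ let
$$\la:=0.608,\qquad g(x):=0.58\,e^{-\la x^2},\qquad
h_1(x):=\begin{cases}\max\big(2^{-\lceil x^2\rceil},g(x)\big)&\text{if }x^2\le12,\\ h(x)&\text{if }x^2>12.\end{cases}$$
Define $s_m:=(m\ln2+\ln0.58)/\la$, so that $g(\sqrt{s_m})=2^{-m}$. Then
$$(s_1,\dots,s_7)\approx(0.2441,\ 1.3842,\ 2.5242,\ 3.6642,\ 4.8043,\ 5.9443,\ 7.0844).$$
Thus $s_m>m-1$ for all $m\ge1$, and $s_m>m$ for $m\ge7$. For $0<a<\min(1,x)$ put
\begin{equation}\label{eq:uv}
u:=\frac{x-a}{\sqrt{1-a^2}},\qquad v:=\frac{x+a}{\sqrt{1-a^2}},\qquad p:=\frac{a^2}{1-a^2}.
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:ids}
v-u=2\sqrt p,\qquad u^2\ge x^2-1,\qquad \{u^2,v^2\}=\Big\{x^2+p(1+x^2)\mp\frac{2ax}{1-a^2}\Big\}.
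\end{equation}

\begin{theorem}[Refined]\label{th:refined}
$\P(S_n\ge x)\le h_1(x)$ for all $x>0$.
\end{theorem}

\begin{lemma}\label{lem:h}
The function $s\mapsto\ln h(\sqrt s)$ is convex. Its derivative is at most $-\frac12$ on $(0,\infty)$ and at most $-0.52$ on $(0,15.75]$. Moreover, $h_1\le h$.
\end{lemma}

\begin{lemma}[Dominant coefficients]\label{lem:dom}
Suppose that $a_1+\dots+a_m\ge x>0$, where either $m=3$ and $x^2\ge3-\frac58$, or $4\le m\le7$ and $x^2\ge m-\frac12$. Then $\P(S_n\ge x)\le2^{-m}$.
\end{lemma}

\begin{lemma}[Two-point inequalities]\label{lem:two}
{\rm(a)} If $a\ge0.3$ or $x\le1.7$, then $g(u)+g(v)\le2g(x)$.

{\rm(b)} If $m\in\{3,4,5,6\}$, $p\ge s_m/m^2$ and $\la(v^2-u^2)/2\ge0.68$, then $g(u)+e^{\la(m-s_m)}g(v)\le2g(x)$.
\end{lemma}

\begin{lemma}[Small coefficients]\label{lem:small}
{\rm(a)} If $1.7\le x\le3$ and $a_1\le0.3$, or if $3\le x\le\sqrt{12}$ and $a_1\le0.312$, then $\P(S_n\ge x)\le g(x)$.

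{\rm(b)} If $x\ge\sqrt{12}$ and $a_1\le1/x$, then $\P(S_n\ge x)\le h(x)$.
\end{lemma}

\begin{lemma}\label{lem:asymp}
Relation \eqref{eq:asymp} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
Call the pair $(S_n,x)$ \emph{$m$-critical} if $a_1+\dots+a_m\ge x$ and $x^2>s_m$. The first condition forces $x^2\le m$. Hence, for such a pair, $m=\lceil x^2\rceil\le6$, and
\begin{equation}\label{eq:crit}
\P(S_n\ge x)\le2^{-m}
\end{equation}
by symmetry ($m=1$), by \eqref{eq:kk} ($m=2$), or by Lemma~\ref{lem:dom}. So it suffices to prove the following assertion, which we do by induction on $n$:
\begin{quote}
if $(S_n,x)$ is not critical for any $m$, then $P:=\P(S_n\ge x)$ is at most $g(x)$ when $x^2\le12$, and at most $h(x)$ when $x^2>12$.
\end{quote}
If $x^2\le s_1$, then $P\le\frac12\le g(x)$. Otherwise $a:=a_1<x$, since the pair is not $1$-critical. For $n=1$ this gives $P=0$. For $n\ge2$ let $S':=(S_n-a\vp_1)/\sqrt{1-a^2}$. The coefficients of $S'$ are at most $\sqrt p$, and
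$$P=\tfrac12(P_u+P_v),\quad\text{where}\quad P_w:=\P(S'\ge w).$$
By the induction hypothesis and \eqref{eq:crit}, $P_w\le h_1(z)\le h(z)$ whenever $0<z\le w$.

\smallskip
\emph{Case 1: $x^2>12$.} By Lemma~\ref{lem:small}(b) we may assume $a>1/x$. Then $v^2\ge x^2+3$ by \eqref{eq:ids}, and Lemma~\ref{lem:h} gives
$$\frac{P_u+P_v}{h(x)}\le\frac{h(\sqrt{x^2-1})+h(\sqrt{x^2+3})}{h(x)}\le\frac{h(\sqrt{11})}{h(\sqrt{12})}+e^{-3/2}<1.772+0.224<2.$$

\emph{Case 2: $x^2\le12$ and $(S',u)$ is $j$-critical.} Put $m:=j+1$. Then $a_1+\dots+a_m\ge x$, so $x^2\le s_m$, that is, $2^{-m}\le g(x)$. We are therefore done if $m=2$ and $x>1$, by \eqref{eq:kk}, and also if Lemma~\ref{lem:dom} applies. In the remaining cases we use
$$P\le2^{-m}+\tfrac12P_v\quad\text{and}\quad v^2>s_j(1+2/j)^2,$$
the latter because $j\sqrt p\ge u$.
\begin{itemize}
\item Let $m=2$ and $x\le1$. If $v^2\ge s_3$, then $P\le\frac5{16}<0.315<g(1)$. If $v^2<s_3$, then $a\ge x/2$ gives $9x^2/(4-x^2)<s_3$, so $x^2<0.88$. Since $v^2>2.19$, we get $P\le\frac14+\frac12g(\sqrt{2.19})<0.327<g(\sqrt{0.88})$.
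\item Let $m=3$ and $x^2<2.375$. Then $P\le\frac18+\frac12g(\sqrt{5.5})<0.136<g(\sqrt{2.375})$.
\item Let $m=4$ and $x^2<3.5$. Then $P\le\frac1{16}+\frac12g(\sqrt7)<0.067<g(\sqrt{3.5})$.
\item Let $5\le m\le7$ and $x^2<m-\frac12$. Then $P\le2^{-m}+\frac12g(\sqrt8)<2^{-m}+0.003<g(\sqrt{m-1/2})$.
\end{itemize}
Each time $P\le g(x)$, since $g$ decreases.

\smallskip
\emph{Case 3: $x^2\le12$ and $(S',u)$ is not critical.} Here $P_u\le g(\min(u,\sqrt{12}))\le e^\la g(x)$ by \eqref{eq:ids}. As $2-e^\la>0.163$, we are done whenever
\begin{equation}\label{eq:Pv}
P_v\le0.163\,g(x).
\end{equation}

Suppose $x>3$. By Lemma~\ref{lem:small}(a) we may assume $a>0.312$, and then
$$v^2\ge\frac{(x+0.312)^2}{1-0.312^2}\ge12.15+1.2(x^2-9).$$
By Lemma~\ref{lem:h}, $P_v\le h(\sqrt{12})e^{-0.078}e^{-0.624(x^2-9)}$. This implies \eqref{eq:Pv}, because $h(\sqrt{12})e^{-0.078}<0.000397<0.163\,g(3)$.

If $x\le3$ and $v^2>12$, then $P_v\le g(\sqrt{12})\le e^{-3\la}g(x)$, and \eqref{eq:Pv} holds again.

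Finally, let $x\le3$ and $v^2\le12$, so that $P_u\le g(u)$. If $(S',v)$ is not critical, then $P_v\le g(v)$, and either Lemma~\ref{lem:two}(a) or Lemma~\ref{lem:small}(a) applies. If $(S',v)$ is $m$-critical, then $v/m\le\sqrt p<v/2$. Hence $m\ge3$, $p\ge s_m/m^2$, and
$$\la(v^2-u^2)/2=2\la\sqrt p\,(v-\sqrt p)\ge2\la s_m(m-1)/m^2>0.68.$$
Also $P_v\le2^{-m}=e^{\la(m-s_m)}g(\sqrt m)\le e^{\la(m-s_m)}g(v)$. Lemma~\ref{lem:two}(b) completes the proof.
\end{proof}

Below we use the following consequence of Birnbaum's inequality \cite{birn}:
\begin{equation}\label{eq:mills}
\vpi(x)/\ps(x)\le\tfrac12\big(x+\sqrt{x^2+4}\big)\le\sqrt{x^2+2}\qquad(x\ge0).
\end{equation}
We also record that, for $m=1,\dots,6$,
\begin{equation}\label{eq:ratios}
2^{-m}/\ps(\sqrt m)\approx3.1515,\ 3.1787,\ 3.0025,\ 2.7472,\ 2.4657,\ 2.1844.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Taking $m$ equal coefficients shows that $M(x)\ge2^{-m}$ for $x\le\sqrt m$. Also $h_1(x)=2^{-m}$ for $s_m\le x^2\le m$. This proves (a). By \eqref{eq:mills}, $g(x)/\ps(x)\le0.58\sqrt{2\pi(x^2+2)}\,e^{-0.108x^2}<2.36$. Moreover, $M/\ps\le2$ outside $(0,\sqrt{12}]$. Now (b) follows from Theorem~\ref{th:refined} and \eqref{eq:ratios}. The same facts show that the maximum of $x(M(x)/\ps(x)-1)$ over $(0,2.1]$ is attained at $x=2$. For $x>2.1$ this quantity is at most $C_*/2.1<3.49$, which proves (c).
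\end{proof}

Lemmas~\ref{lem:small} and \ref{lem:asymp} rest on a Fourier bound. To state it, define for $\te>0$
$$D(\te):=\frac12-\frac{\ln\cosh\te}{\te^2},\qquad\psi(\te):=\te+\ln(\te\coth\te).$$
Note that $D(\te)=\te^2/12+O(\te^4)$ as $\te\to0$. The partial fraction expansion of $\tanh$ gives
$$D(\sqrt w)=\frac12-\int_0^1\sum_{j\ge1}\frac{2z\,dz}{\pi^2(j-\frac12)^2+z^2w},$$
so $D(\sqrt w)$ is increasing and concave in $w$. Given $t>0$, we can thus define $\te\in(0,a_1t]$, and then $\tau$ and $V$, by
\begin{equation}\label{eq:theta}
D(\te)=\sum_ia_i^2D(a_it),\qquad\tau:=\frac1{\sinh^2\te},\qquad V:=\frac{t^2}{\te^2\cosh^2\te}.
\end{equation}
Always writing $\si:=\sin^2\om$, put
$$K_\kappa(\eta,\tau,V):=\sqrt{\frac{2V}\pi}\int_0^{\pi/2}\sqrt{\frac{1+\kappa\tau\si}{1+\tau\si}}\;e^{-V(\si+\eta\si^2)/2}\,d\om,\qquad K:=K_{1/18}.$$
Call $\eta$ \emph{admissible} if either $\eta=0$, or $\eta=\frac17$, $\te\ge0.8$ and $a_1t\le1.21$.

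\begin{lemma}[Majorant]\label{lem:gv}
For each $\te>0$ there is a continuous function $\widehat G$ on $[-1,1]$, with $|\widehat G|$ even, such that
$$G(y):=\int_{-1}^1\widehat G(\xi)e^{2\pi i\xi y}\,d\xi\ge e^{-2\te y}\mathbf 1\{y\ge0\}\quad\text{for all }y\in\R.$$
Moreover, for $0<\om\le\pi/2$, $\tau=1/\sinh^2\te$ and $\kappa\in\{\frac1{18},\te\}$,
$$\Big|\widehat G\Big(\frac\om\pi\Big)\Big|+\Big|\widehat G\Big(1-\frac\om\pi\Big)\Big|\le\frac1{1-e^{-2\te}}\sqrt{\frac{1+\kappa\tau\si}{1+\tau\si}}.$$
\end{lemma}

\begin{lemma}[Characteristic function]\label{lem:cf}
With the notation \eqref{eq:theta}, for admissible $\eta$ and $0<\om<\pi$,
$$\prod_i\Big(1-\frac{\sin^2(\om a_it/\te)}{\cosh^2(a_it)}\Big)\le e^{-V(\si+\eta\si^2)}.$$
\end{lemma}

\begin{lemma}[Fourier bound]\label{lem:fourier}
With the notation \eqref{eq:theta}, for admissible $\eta$ and $\kappa\in\{\frac1{18},\te\}$,
\begin{equation}\label{eq:F}
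\P(S_n\ge x)\le\frac{e^{-tx+t^2/2+\Theta}}{t\sqrt{2\pi}}
\end{equation}
holds with $\Theta=\psi(\te)-t^2D(\te)+\ln K_\kappa(\eta,\tau,V)$.
\end{lemma}

\begin{lemma}\label{lem:K}
{\rm(a)} $K(0,\tau,V)\le1$ for $\tau\ge6.6$ and $V>0$.

{\rm(b)} $\ln K(0,\tau,V)\le0.037$ for $\tau\ge1.267$ and $V\ge5$.

{\rm(c)} $\ln K(\frac17,\tau,V)\le0.021+0.084(1-\tau)_+$ for $\tau\ge0.428$ and $V\ge3$.
\end{lemma}

\begin{lemma}\label{lem:Theta}
{\rm(a)} If $t\ge4$ and $\te\le0.38$, then \eqref{eq:F} holds with $\Theta=\te-0.058\,t^2\te^2$.

{\rm(b)} If $a_1\le0.312$ and $a_1t\le1.21$, then \eqref{eq:F} holds with $\Theta=A(\te)+(15-t^2)D(\te)$. Here $A(\te):=0.345$ for $\te\le0.8$, and $A(\te):=0.328$ for $\te>0.8$.
\end{lemma}

\subsection{Proofs of the lemmas}

Symbols introduced inside a proof are local to it.

\begin{proof}[Proof of Lemma~\ref{lem:h}]
We have
$$h(\sqrt s)=\Big(1+\frac{C_*}s\Big)e^{-s/2}\int_0^\infty\frac{e^{-y/2}\,dy}{\sqrt{8\pi(s+y)}}.$$
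All three factors are decreasing and log-convex. The logarithmic derivative is thus at most $-\frac12-C_*/(s(s+C_*))$, which gives the stated bounds on it.

The convex function $f(s):=\ln(h/g)(\sqrt s)$ satisfies
$$f(8)>0.0009,\quad-0.0041<f'(8)<0,\qquad f(8.41)>0.0006,\quad0<f'(8.41)<0.0026.$$
Use the tangent at $8$ for $s\le8.2$ and the tangent at $8.41$ for $s\ge8.2$. This gives $f>0$, so $g<h$. Next, $2^{-m}\le h(\sqrt m)$ for $m\le6$ by \eqref{eq:ratios} and the definition of $C_*$, while $2^{-m}<g(\sqrt m)$ for $m\ge7$. As $h$ decreases, $2^{-\lceil x^2\rceil}\le h(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $\epsilon:=\frac58$ if $m=3$, and $\epsilon:=\frac12$ otherwise. Since $x^2>m-1$, we have $a_m>0$. Put $W:=\sum_{i>m}a_i\vp_i$, $b:=\sqrt{\E W^2}$, $d:=a_1+\dots+a_m-x\ge0$, and $a_I:=\sum_{i\in I}a_i$. Conditioning on the first $m$ signs gives
\begin{equation}\label{eq:flip}
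2^m\P(S_n\ge x)=1-\P(W>d)+\sum_{\emptyset\ne I\subseteq\{1,\dots,m\}}\P(W\ge2a_I-d).
\end{equation}

We first bound the thresholds from below. Let $c\in[0,\infty)^m$ have sum $k\ge1$. Put $\Delta:=(4k^2/\epsilon-4|c|^2)^{1/2}$ and $\alpha:=\epsilon/k<1$. By the Cauchy--Schwarz inequality,
$$\sum_{i\le m}(1-\alpha c_i)a_i+\frac{\alpha\Delta}2\,b\le\Big(m-2\alpha k+\frac{\alpha^2k^2}\epsilon\Big)^{1/2}=\sqrt{m-\epsilon}\le x.$$
Hence $2\sum c_ia_i\ge2d+\Delta b$. If $|I|\ge2$, take for $c$ the indicator of $I$. If $I=\{m+1-j\}$, take $c$ uniform on the last $j$ of the $m$ coordinates, with $k=1$. In both cases $a_I\ge\sum c_ia_i$. Thus $2a_I-d\ge d+\Delta_Ib$, where
$$\Delta_I^2=4/\epsilon-4/j\ \text{ for }I=\{m+1-j\},\qquad\Delta_I^2\ge16/\epsilon-8\ \text{ for }|I|\ge2.$$
If $b=0$, the sum in \eqref{eq:flip} vanishes, since $2a_I-d\ge a_I>0$.

For $b>0$ we use a stopping argument of Hoffmann-J\o rgensen type \cite{hj}. Let $\Delta>1$. On the event $\{W\ge d+\Delta b\}$, the partial sums of $W$ first exceed $d$ at some index $i$. The terms after $i$ then add up to at least
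$$\Delta b-a_i\ge\sqrt{\Delta^2-1}\,\sqrt{b^2-a_i^2}.$$
The left side is positive, and these terms have total variance at most $b^2-a_i^2$. By independence and L\'evy's maximal inequality,
$$\P(W\ge d+\Delta b)\le2\P(W>d)\,M\big(\sqrt{\Delta^2-1}\big).$$
In view of \eqref{eq:flip}, it remains to check that $\sum_IM(\sqrt{\Delta_I^2-1})\le\frac12$. Use \eqref{eq:kk}, the fourth moment bound $M(z)\le3/(2z^4)$, and Hoeffding's bound $M(z)\le e^{-z^2/2}$. For $m=3$ and for $4\le m\le7$, respectively, the sum is at most
$$\frac14+\frac{1.5}{3.4^2}+\frac{1.5}{4^2}+4e^{-8.3}<0.48,\qquad\sum_{j=1}^7\frac{1.5}{(7-4/j)^2}+120e^{-11.5}<0.43.$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Put $y:=\la(v^2-u^2)/2$, so that $y^2=4\la^2p(1+p)x^2$. By \eqref{eq:ids}, the inequality $g(u)+e^{2\de}g(v)\le2g(x)$ is equivalent to
\begin{equation}\label{eq:Q}
\de+\ln\cosh(y-\de)\le Q(p,y):=\la p+\frac{y^2}{4\la(1+p)}.
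\end{equation}
Suppose that \eqref{eq:Q} holds for $p=p_0$ and $y_1\le y\le y_0:=2\la(1+p_0)$. Then it holds for all $p\ge p_0$ and $y\ge y_1$. Indeed, for $y\le y_0$, $Q$ increases in $p\ge p_0$. For $y\ge y_0$ we have $Q(p,y)\ge y-\la=Q(p_0,y_0)+y-y_0$, while the left side of \eqref{eq:Q} is $1$-Lipschitz in $y$.

The function $\ln\cosh z$ is concave in $z^2$. Its tangents at $z=1.04$ and $z=1.07$ give
\begin{equation}\label{eq:tan}
\ln\cosh z\le0.0601+0.374z^2,\qquad\ln\cosh z\le0.066+0.369z^2.
\end{equation}

(a) Here $\de=0$. If $a\ge0.3$, take $p_0=\frac9{91}$ and $y_1=0$, and note that $Q(p_0,y)\ge0.0601+0.374y^2$. If $a\le0.3$ and $x\le1.7$, then $2\la(1+p)x^2\le1+x^2$. Hence $\ln\cosh y\le y^2/2\le\la p(1+x^2)=Q(p,y)$.

(b) For $m=3,4,5,6$, respectively, take
$$(p_0,\de)=(0.28,\,0.145),\quad(0.229,\,0.103),\quad(0.192,\,0.06),\quad(0.165,\,0.017).$$
Then $p_0\le s_m/m^2$ and $2\de\ge\la(m-s_m)$. In each case the quadratic $Q(p_0,y)-\de-0.066-0.369(y-\de)^2$ is concave, and it exceeds $0.002$ at $y=0.68$ and at $y=y_0$. The second bound in \eqref{eq:tan} now gives \eqref{eq:Q}.
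\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
(a) Apply Lemma~\ref{lem:Theta}(b), choosing $t$ from the table.
$$\begin{array}{c|c|c|c}
\text{range of }x&t&D(0.3t)\le&N\\\hline
{[1.7,\,2.1]}&2.3&0.03527&2.126\\
{[2.1,\,2.3]}&2.6&0.04375&2.756\\
{[2.3,\,2.5]}&2.9&0.05270&3.442\\
{[2.5,\,2.64]}&3.1&0.05887&3.945\\
{[2.64,\,2.78]}&3.3&0.06517&4.473\\
{[2.78,\,3]}&3.5&0.07155&5.023\\
{[3,\,\sqrt{12}]}&\sqrt{15}&&6.117
\end{array}$$
In the first six rows $\te\le0.3t$. The maximum of $\Theta$ over this range is at $\te=0.3t$; the only other candidate is $\te=0.8$, which gives less. In the last row $a_1t<1.21$ and $\Theta\le0.345$. This yields
$$t^2/2+\Theta-\ln\big(0.58\,t\sqrt{2\pi}\big)\le N$$
in every row. Therefore $\P(S_n\ge x)\le g(x)\exp(\la x^2-tx+N)$. The exponent is convex in $x$ and is less than $-0.001$ at both ends of the corresponding range.

(b) Take $t:=\sqrt{x^2+4}\ge4$, so that $a_1t\le t/x<1.155$. If $\te\le0.38$, Lemma~\ref{lem:Theta}(a) gives $\Theta\le4.4/t^2$. Otherwise $D(\te)>0.01158$, and Lemma~\ref{lem:Theta}(b) gives
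$$\Theta\le0.5187-0.01158\,t^2\le5.81/t^2.$$
Also $(t-x)^2/2=8/(t+x)^2\le2/(xt)\le2.31/t^2$. By \eqref{eq:F} and \eqref{eq:mills},
$$\frac{\P(S_n\ge x)}{\ps(x)}\le\sqrt{1-\frac2{t^2}}\;e^{8.12/t^2}\le e^{7.12/t^2}\le1+\frac{C_*}{x^2}.$$
The last step uses $\ln(1+C_*/x^2)\ge C_*/(x^2+C_*/2)\ge C_*/t^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asymp}]
All implied constants in this proof are absolute.

\emph{Upper bound.} Take $t:=\sqrt{x^2+2}$. If $\te>0.38$, then
$$\P(S_n\ge x)\le e^{-tx}\E e^{tS_n}=e^{-tx+t^2/2-t^2D(\te)}\le\ps(x)$$
for large $x$. Let now $\te\le0.38$. By \eqref{eq:F} and \eqref{eq:mills},
\begin{equation}\label{eq:up}
\P(S_n\ge x)/\ps(x)\le\exp\big(\Theta+1/(2x^2)\big).
\end{equation}
If $\te\ge18/t^2$, Lemma~\ref{lem:Theta}(a) allows $\Theta\le0$, which suffices.

If $\te<18/t^2$, use Lemma~\ref{lem:fourier} with $\eta=0$ and $\kappa=\te$. Here $1/V=O(t^{-6})$ and $\tau\ge V/t^2$. From $\sqrt z\le(1+z)/2$ we get
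$$\sqrt{\frac{1+\te\tau\si}{1+\tau\si}}\le\sqrt{\te+\frac{1-\te}{1+V\si/t^2}}\le1-\frac{(1-\te)V\si}{2t^2}+\frac{(V\si)^2}{2t^4}.$$
By Laplace's method, $\sqrt{2V/\pi}\int_0^{\pi/2}(V\si)^je^{-V\si/2}d\om$ equals $1,1,3$ for $j=0,1,2$, up to $O(1/V)$. Thus $K_\te(0,\tau,V)\le1-1/(2t^2)+O(t^{-4})$. Further,
$$\psi(\te)-t^2D(\te)=\te-t^2\te^2/12+O(t^{-4})\le3/t^2+O(t^{-4}).$$
Substituting into \eqref{eq:up} gives the upper bound in \eqref{eq:asymp}.

\emph{Lower bound.} Let $m:=\lceil x^4/6\rceil$, and let $n$ be the largest integer with $n\le m^2/x^2$ and $n\equiv m\pmod2$. Take $n$ equal coefficients. Then $n=\frac{x^6}{36}(1+O(x^{-4}))$, and $y:=m/\sqrt n$ is an atom of $S_n$ with $0\le y-x=O(x^{-5})$. The atoms have spacing $\de:=2/\sqrt n$. By Stirling's formula, for atoms $z\in[y,2y]$,
\begin{align*}
\P(S_n=z)&=\de\vpi(z)\exp\Big(-\frac{z^4}{12n}+O\Big(\frac{z^2}n+\frac{z^6}{n^2}\Big)\Big)\\
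&=\de\vpi(z)\Big(1-\frac3{x^2}+O\Big(\frac1{x^4}+\frac{z-y}{x^3}\Big)\Big).
\end{align*}
Since $\vpi$ is convex on $[1,\infty)$,
$$\de\sum_{k\ge0}\vpi(y+k\de)\ge\ps(y)+\frac\de2\vpi(y)=\ps(x)\Big(1+\frac6{x^2}+O(x^{-4})\Big).$$
The bound $\vpi(y+k\de)\le\vpi(y)e^{-yk\de}$ shows that $\de\sum_{k\ge0}k\de\,\vpi(y+k\de)=O(\ps(x)/x)$. It also shows that the terms with $k\de>y$ contribute $O(e^{-x^2}\ps(x))$ to the last display. Hence $\P(S_n\ge x)\ge\ps(x)(1+3/x^2+O(x^{-4}))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gv}]
The function is that of Graham and Vaaler \cite{gv}; we verify the properties we need. Put $q:=e^{-2\te}$, $\gamma:=\te e^{-\te}/\sinh\te\in(0,1)$, and
$$G(y):=\frac{\sin^2\pi y}{\pi^2}\,T(y),\qquad T(y):=\sum_{j\ge0}q^j\Big(\frac1{(y-j)^2}+\frac\gamma{y-j}-\frac\gamma{y-j-1}\Big).$$
The functions $\sin^2(\pi y)/(\pi y)^2$ and $\sin^2(\pi y)/(\pi^2y)$ are the inverse Fourier transforms of $1-|\xi|$ and $\operatorname{sgn}\xi/(2\pi i)$ on $[-1,1]$. So $G$ has the required form, with
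$$\widehat G(\xi)=\frac{1-|\xi|+\frac\gamma\pi e^{-i\pi\xi}|\sin\pi\xi|}{1-qe^{-2\pi i\xi}}.$$

The function $B(w):=w/(1-e^{-w})$ increases on $\R$. For $y<0$, summing a geometric series gives
$$T(y)=\int_0^\infty e^{yw}\big(B(w+2\te)-B(2\te)\big)\,dw\ge0.$$
For $-1<y<0$ we also have $\int_\R e^{yw}B(w)\,dw=\sum_{j\in\mathbb Z}(y-j)^{-2}=\pi^2/\sin^2\pi y$. Therefore
$$T(y)-\frac{\pi^2e^{-2\te y}}{\sin^2\pi y}=\frac{B(2\te)}y-\int_{-\infty}^0e^{yw}B(w+2\te)\,dw.$$
Both sides are meromorphic in $\operatorname{Re}y>-1$, so the identity persists for noninteger $y>0$. There the right side equals $\int_{-\infty}^0e^{yw}(B(2\te)-B(w+2\te))\,dw\ge0$. By continuity, $G$ is a majorant on all of $\R$.

At $\xi=\om/\pi$ and at $\xi=1-\om/\pi$, the denominator of $\widehat G$ has modulus $(1-q)\sqrt{1+\tau\si}$. The numerators are $1-\alpha-i\beta$ and $\alpha-i\beta$, where $\pi\alpha:=\om-\gamma\sin\om\cos\om$ and $\pi\beta:=\gamma\si$. By the Cauchy--Schwarz inequality, their moduli add up to at most $\sqrt{1+\beta^2/(\alpha(1-\alpha))}$. With $\chi:=\pi/2-\om$,
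\begin{equation}\label{eq:alpha}
\pi^2\alpha(1-\alpha)=\pi^2/4-(\chi+\gamma\sin\chi\cos\chi)^2.
\end{equation}
Let $\gamma_0:=\pi/2-1$. The function $\frac\pi2\sin\chi-\chi-\gamma_0\sin\chi\cos\chi$ vanishes at $0$ and $\pi/2$. Its derivative $(1-\cos\chi)(2\gamma_0\cos\chi+\gamma_0-1)$ has sign pattern $+-$, so the function is nonnegative on $[0,\pi/2]$. Thus \eqref{eq:alpha} is at least $\pi^2\si/4$ for $\gamma\le\gamma_0$. It is concave in $\gamma$ and nonnegative at $\gamma=1$, so it is at least $\frac{\pi^2\si}4\cdot\frac{1-\gamma}{1-\gamma_0}$ for $\gamma\ge\gamma_0$. Finally, $\gamma^2=\tau\te^2e^{-2\te}$ and $1-\gamma\ge1-e^{-\te}\ge\te e^{-\te/2}$. Hence
$$\frac{\beta^2}{\alpha(1-\alpha)}\le\frac{4\tau\si}{\pi^2}\max\big(\te^2e^{-2\te},\ 0.43\,\te e^{-3\te/2}\big)\le\tau\si\min\big(\tfrac1{18},\te\big).$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cf}]
Put $W_i:=(a_it/\te)^2$ and $R_i:=R(W_i)$, where
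$$R(W):=\frac{\cosh\te}{\cosh(\te\sqrt W)}\cdot\frac{\sin(\om\sqrt W)}{\sqrt W\sin\om}\quad\text{if }\om\sqrt W\le\pi,$$
and $R(W):=0$ otherwise. Since $-\ln(1-y)\ge y+y^2/2$, minus the logarithm of the product is at least
\begin{equation}\label{eq:RW}
V\si\sum_ia_i^2\Big(R_i^2+\frac\si{2\cosh^2\te}\,W_iR_i^4\Big).
\end{equation}

\emph{Step 1: $R(W)$ is a convex nonincreasing function of $D(\te\sqrt W)$.} Let $f(w):=D(\sqrt w)$ and $c(w):=1/\cosh\sqrt w$, and put
$$\mu(z):=\frac{\sinh z}{z\cosh^2z},\qquad\nu(z):=\frac{\sinh z\cosh z-z}{z^2\sinh z}.$$
Then $-2c'(z^2)=\mu(z)$. Also $2z^4f'(z^2)=2\ln\cosh z-z\tanh z$, whose derivative is $z^3\mu(z)\nu(z)$. Thus
$$\frac{f'(z^2)}{-c'(z^2)}=\int_0^1y^3\,\nu(yz)\,\frac{\mu(yz)}{\mu(z)}\,dy.$$
The function $\nu$ increases, because the ratios $4^j/(2j(2j+1))$, $j\ge1$, of the Taylor coefficients of its numerator and denominator increase. The ratio $\mu(yz)/\mu(z)$ increases in $z$, because $-z\mu'(z)/\mu(z)=z\tanh z+1-2z/\sinh2z$ does. So $-c'/f'$ decreases. With $\rho:=-f''/f'$, this says that $c''+\rho c'\ge0$.

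Since $-2c'(z^2)=c(z^2)^2\sinh z/z$, the ratio $c^2/f'$ decreases too, that is, $2c'+\rho c\le0$. Now let $b(w):=\prod_{j\ge1}(1-\om^2w/(\pi j\te)^2)$. Up to its first zero, $b$ is nonnegative, decreasing and convex, and $R(W)$ is a positive multiple of $(cb)(\te^2W)$. In that range
$$(cb)''+\rho(cb)'=b(c''+\rho c')+b'(2c'+\rho c)+cb''\ge0.$$
This means that $cb$ is convex as a function of $f$. Extension by zero preserves convexity, and Step 1 is proved.

Since $f$ is concave, $R$ is also convex in $W$. By \eqref{eq:theta} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\sum a_i^2R_i\ge R(1)=1,\qquad\sum a_i^2W_i\ge1.
\end{equation}
Hence $\sum a_i^2R_i^2\ge1$, and \eqref{eq:RW} settles the case $\eta=0$.

\emph{Step 2: $\eta=\frac17$.} Now $\cosh^2\te<3.5$ and $W_i\le2.3$. Put $\zeta:=\si/7$. By \eqref{eq:RW} and \eqref{eq:jensen}, it is enough to show for $0<W\le2.3$ that
$$R^2+\zeta WR^4\ge1+\zeta+(2+4\zeta)(R-1)+\zeta(W-1),$$
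or equivalently that
\begin{equation}\label{eq:point}
(R-1)\Big(R-1+\zeta\big[W(1+R+R^2+R^3)-4\big]\Big)\ge0.
\end{equation}

While $R>0$, the quantity
$$-2WR'/R=\te\sqrt W\tanh(\te\sqrt W)+1-\om\sqrt W\cot(\om\sqrt W)$$
increases in $W$. At $W=1$ it is at least $1.531-\om\cot\om\ge\max(\frac12,8\zeta)$. The last inequality is clear for $\om\ge\pi/2$. For $\om<\pi/2$, put $z:=\cos^{2/3}\om$. The classical inequality $(\sin\om/\om)^3\ge\cos\om$ gives $\om\cot\om\le z\le1$, and $1.531-z-\frac87(1-z^3)>0.02$ on $[0,1]$.

So, with $k:=\max(\frac14,4\zeta)\in[\frac14,\frac47]$, we have $R\ge1+k(1-W)$ for $W\le1$ by convexity, and $R\le W^{-k}$ for $W\ge1$. The first of these gives \eqref{eq:point} for $W\le1$. For $W\ge1$ it suffices to prove
$$W(1+R+R^2+R^3)-4-4(1-R)/k\le0,$$
and by monotonicity we may take $R=W^{-k}$. The left side is then convex in $\ln W$ and vanishes at $W=1$. At $W=2.3$ it is at most
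$$\sum_{j=0}^32.3^{1-jk}-4-4\ln2.3+2k\ln^22.3.$$
This expression is convex in $k$. It is below $-0.06$ at $k=\frac14$ and below $-1.3$ at $k=\frac47$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $\E_t$ denote expectation under the density $e^{tS_n}/\E e^{tS_n}$, and put $Y:=t(S_n-x)/(2\te)$. By \eqref{eq:theta}, $\E e^{tS_n}=e^{t^2/2-t^2D(\te)}$. Thus
$$\P(S_n\ge x)=e^{-tx+t^2/2-t^2D(\te)}\,\E_te^{-2\te Y}\mathbf 1\{Y\ge0\}.$$
The product in Lemma~\ref{lem:cf} equals $|\E_te^{2i\om Y}|^2$. Apply Lemmas~\ref{lem:gv} and \ref{lem:cf}, and pair $\om$ with $\pi-\om$. The last expectation is then at most
$$\E_tG(Y)\le\frac2\pi\int_0^\pi\Big|\widehat G\Big(\frac\om\pi\Big)\Big|e^{-V(\si+\eta\si^2)/2}d\om\le\sqrt{\frac2{\pi V}}\,\frac{K_\kappa(\eta,\tau,V)}{1-e^{-2\te}}=\frac{e^{\psi(\te)}K_\kappa(\eta,\tau,V)}{t\sqrt{2\pi}}.$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
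The integrand defining $K$ is decreasing and log-convex in $\tau$, and hence so is $K$. Fix $\eta$ and $\tau$, write $K(V)$ for $K(\eta,\tau,V)$, and substitute $z=\sqrt{\si+\eta\si^2}$. This gives
$$K(V)=\sqrt{\frac{2V}\pi}\int_0^\infty\mu(z)e^{-Vz^2/2}dz,\qquad\mu(z)^2=\frac{(1+\tau\si/18)(1+\eta\si)}{(1+\tau\si)(1+2\eta\si)^2(1-\si)}$$
for $z<\sqrt{1+\eta}$, with $\mu(z)=0$ for larger $z$. Here $\ln\mu$ is convex in $\si$, equals $0$ at $\si=0$, and tends to $\infty$ as $\si\to1$.

(a) Let $\eta=0$ and $\tau\ge6.6$. By the Cauchy--Schwarz inequality,
$$\int_0^1\mu\,dz=\int_0^{\pi/2}\sqrt{\frac{1+\tau\si/18}{1+\tau\si}}\,d\om\le\frac\pi2\Big(\frac1{18}+\frac{17}{18\sqrt{1+\tau}}\Big)^{1/2}<1.$$
Since $\mu-1$ has sign pattern $-+$ on $(0,1)$, it follows that $\int_0^z(\mu-1)\le0$ for all $z>0$. Integration by parts gives $K\le1$.

(b), (c) We use two facts, for $V_0<V_1$.

First, $\ln K(V)-\frac12\ln V$ is convex, and $\ln V$ exceeds its chord on $[V_0,V_1]$ by at most $\frac18\ln^2(V_1/V_0)$. So on that interval
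\begin{equation}\label{eq:interp}
\ln K(V)\le\max\big(\ln K(V_0),\ln K(V_1)\big)+\tfrac1{16}\ln^2(V_1/V_0).
\end{equation}

Second, if $K(V_0)>K(V_1)\ge1$, then $K(V_2)\le K(V_1)$ for all $V_2>V_1$. Otherwise there is $L>1$ such that $K-L$ has signs $+,-,+$ at $V_0,V_1,V_2$. The function $\mu-L$ has sign pattern $-+-$. Choose $c_0,c_2>0$ so that $c_0e^{-V_0z^2/2}-e^{-V_1z^2/2}+c_2e^{-V_2z^2/2}$ vanishes at its two sign changes. This combination has sign pattern $+-+$, so its integral against $\mu-L$ is negative. The signs of $K-L$ make the same integral positive, a contradiction.

The following values of $K$ are correct to within $10^{-4}$.
$$\begin{array}{c|ccccc}
(\eta,\tau)&V=3&3.5&4&4.5&5\\\hline
(0,\,1.267)&&&&1.0390&1.0375\\
(\frac17,\,1)&1.0117&1.0175&1.0193&1.0188\\
(\frac17,\,0.428)&1.0675&1.0696&1.0676&1.0636
\end{array}$$
They come from the trapezoidal rule with the seven nodes $\om=j\pi/12$, $0\le j\le6$. To bound its error, note that each integrand is an even $2\pi$-periodic function of $2\om$. In the strip $|\operatorname{Im}2\om|\le\ln4$ we have $-\frac9{16}\le\operatorname{Re}\si\le\frac{25}{16}$ and $|\operatorname{Im}\si|\le\frac{15}{16}$, so the integrand is analytic there and bounded by $12$. Its $j$th Fourier coefficient is thus at most $12\cdot4^{-|j|}$ in modulus. The rule therefore gives its mean to within $24/(4^{12}-1)$, and $K$ to within $10^{-5}$.

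By the two facts, $\ln K\le0.037$ for $V\ge5$ in the first row. For $V\ge3$, they give $\ln K\le0.021$ in the second row and $\ln K\le0.069$ in the third. Monotonicity and log-convexity in $\tau$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
We have $\psi(\te)\le\te+\te^2/3$. By the concavity of $D(\sqrt w)$, also $D(\te)\ge\te^2D(0.4)/0.16\ge0.079\,\te^2$ for $\te\le0.4$. If $\te\le0.38$, then $\tau\ge6.6$. So (a) follows from Lemmas~\ref{lem:fourier} and \ref{lem:K}(a).

For (b), note that $V\ge(0.312\cosh\te)^{-2}$. If $\te\le0.8$, then $\tau\ge1.267$ and $V\ge5$, and we take $\eta=0$. If $0.8<\te\le1.21$, then $\tau\ge0.428$ and $V\ge3$, and we take $\eta=\frac17$. Put $F:=\psi-15D$ and $L:=0.021+0.084(1-\tau)_+$, both regarded as functions of $\te$. By Lemmas~\ref{lem:fourier} and \ref{lem:K}, it suffices to show that
$$F\le0.308\ \text{ on }(0,0.8],\qquad F+L\le0.328\ \text{ on }[0.8,1.21].$$
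For $\te\le0.4$ we have $F\le\te-0.85\,\te^2<0.3$. For the rest we interpolate between the following upper bounds.
{\small$$\begin{array}{c|cccccccccc}
\te&0.4&0.5&0.6&0.7&0.8&0.9&1&1.1&1.2&1.21\\\hline
F&.2596&.2857&.2999&.3042&.3009&.2919&.2791&.2642&.2486&.2470\\
F+L&&&&&.3219&.3172&.3233&.3222&.3168&.3161
\end{array}$$}%
The sign of $\psi''(\te)$ is that of $z^2\cosh z-\sinh^2z$, where $z=2\te$. The first nonzero Taylor coefficient of this function is positive and all later nonzero ones are negative. Since the function is positive at $z=2.42$, we get $\psi''\ge0$ on $(0,1.21]$.

Next, the concavity of $D(\sqrt w)$ gives $D''\le\frac16$, so $F''\ge-2.5$. Also $\tau''=4\tau+6\tau^2\le10$ where $\tau\le1$, and the corner of $L$ is convex. Thus $(F+L)''\ge-3.34$ in the sense of distributions. Between consecutive grid points, $F$ and $F+L$ therefore exceed their larger endpoint value by at most $2.5/800<0.0032$ and $3.34/800<0.0042$, respectively. Both required bounds follow.
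\end{proof}

\end{document}
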